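\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Minimality and sensitivity of non-uniform cellular automata on the line and on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-uniform cellular automaton may use different local rules at different cells. In \cite{KKP} one was constructed on $\mathbb{Z}^{2}$ that is minimal and not sensitive. We settle the one-dimensional case: minimal non-uniform cellular automata exist on $\mathbb{Z}$, already with three states, but every transitive one is sensitive. More generally, every infinite finitely generated group carries a minimal non-uniform cellular automaton, and it carries a transitive one that is not sensitive if and only if it has one end.
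\end{abstract}

\tableofcontents

\section{Introduction}

A cellular automaton (CA) updates every cell of a lattice with the same local rule. This symmetry restricts the dynamics. The constant configurations form a finite invariant set, so a CA with at least two states is never minimal, that is, some orbit is not dense. Moreover a transitive CA is always sensitive to initial conditions \cite{CM}\cite{Kurka}.

In a non-uniform cellular automaton (NUCA) each cell has its own rule, taken from a finite list. The map is still local, but it no longer commutes with the shift. The topological dynamics of these systems has been studied in \cite{DFP} and \cite{Paturi}, among others. A basic problem is to decide which properties of CA come from locality and which come from symmetry.

Kamilya, Kari and Paturi \cite{KKP} found a three-state NUCA on the half-line that acts as an odometer. Laid along a path that fills the plane, it gives a NUCA on $\mathbb{Z}^{2}$ that is minimal and not sensitive. On $\mathbb{Z}$ they extended the odometer to a transitive NUCA without periodic points, which is not minimal. They also showed that transitivity implies sensitivity when the distribution of rules is recurrent.

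No path with bounded steps that starts at a cell can fill $\mathbb{Z}$, so this work leaves two questions in dimension one. Is there a minimal NUCA on $\mathbb{Z}$? Does transitivity imply sensitivity on $\mathbb{Z}$ for an arbitrary distribution of rules? As far as we know both were open. In this paper we show that the answer to both is yes.

In Section 2 we prove that transitivity implies sensitivity on every graph with more than one end, for every alphabet (Theorem \ref{ends}). The reason is that a finite window with periodic behaviour would separate two infinite systems, and these would have a common period that is too large. On graphs with one end the implication fails (Proposition \ref{oneend}).

In Section 3 we construct a minimal NUCA on every infinite, connected, locally finite graph, for every odd number $N\geq3$ of states (Theorem \ref{minimal}). By the first result, such a system on $\mathbb{Z}$ must let information reach the origin from arbitrarily far away. We let it travel along a wire that is interrupted by gates. From time to time each gate shuts out everything beyond it, and the piece of wire behind the gate then emits a word that takes a large window through all of its states. Our constructions do not cover alphabets of even size.

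\section{Sensitivity and local periodicity}

\subsection{Definitions}

Throughout, $G$ is an infinite, connected, locally finite graph with vertex set $V$ and path metric $d$. Its vertices are called \textbf{cells}. We say $G$ has \textbf{more than one end} if $V$ can be split into two infinite sets joined by only finitely many edges. Otherwise $G$ has \textbf{one end}. For instance $\mathbb{Z}$ and the free groups have more than one end, and $\mathbb{Z}^{2}$ has one end.

Let $\mathcal{A}$ be an alphabet with $N\geq2$ symbols. We give $X=\mathcal{A}^{V}$ the product topology and the uniform product measure $\mu$. A \textbf{window} is a finite set $W\subset V$, and $x_{W}$ is the restriction of $x\in X$ to $W$. The \textbf{cylinder} of $u\in\mathcal{A}^{W}$ is $[u]=\{x\mid x_{W}=u\}$.

\begin{definition}
A map $F:X\rightarrow X$ is a \textbf{NUCA of radius} $r$ if, for every cell $v$, the symbol $F(x)_{v}$ depends only on the restriction of $x$ to the ball of radius $r$ around $v$.
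\end{definition}

On a Cayley graph of a finitely generated group there are only finitely many local rules of radius $r$, so this agrees with the usual definition.

We say $F$ is \textbf{transitive} if for all non-empty open sets $U,U'$ there is $t\geq1$ with $F^{t}(U)\cap U'\neq\emptyset$. It is \textbf{minimal} if every forward orbit is dense; this implies transitivity. The $W$-\textbf{trace} of $x$ is the sequence $((F^{t}x)_{W})_{t\geq0}$. We say $F$ is \textbf{sensitive} if there is a window $W$ such that every non-empty open set contains two points with different $W$-traces.

A \textbf{path with steps at most} $s$ is a finite or one-sided infinite sequence of distinct cells in which consecutive cells are at distance at most $s$. We will use the following result.

\begin{theorem}[Sekanina \cite{Sekanina}]
\label{sek}If an infinite, connected, locally finite graph has one end, then some infinite path with steps at most $3$ contains all of its vertices.
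\end{theorem}

\subsection{Counters}

In this subsection $N\geq3$ is odd and $\mathcal{A}=\mathbb{Z}/N\mathbb{Z}$. Let $\tau_{0}$ be the identity of $\mathcal{A}$, and for $a\neq0$ let $\tau_{a}$ be the transposition of $0$ and $a$. A word is \textbf{binary} if its symbols are in $\{0,1\}$. Note that
\begin{equation}
\tau_{a}(b)=a+b\bmod2\qquad\text{for }a,b\in\{0,1\}. \label{xor}
\end{equation}

\begin{definition}
The \textbf{counter of length} $n$ is the map of $\mathcal{A}^{n}$ given by the simultaneous updates
\[
z_{1}\leftarrow z_{1}+1,\qquad z_{i}\leftarrow\tau_{z_{i-1}}(z_{i})\quad(2\leq i\leq n).
\]
Its \textbf{output} is the sequence of values taken by $z_{n}$.
\end{definition}

For $N=3$ this is, up to notation, the odometer of \cite{KKP}, and the block argument below follows theirs. We include the proof because we need some further properties of the output.

\begin{lemma}
\label{counter}The counter of length $n$ has the following properties.

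1) It is a cyclic permutation of $\mathcal{A}^{n}$.

2) If $n\geq2$ and $a\neq0$, its output contains $N^{n-2}$ consecutive symbols $a$.

3) Its output contains every binary word of length at most $n$.
\end{lemma}

\begin{proof}
We prove 1) by induction, together with the following claim: one period of the output can be written as $U_{1}U_{2}\cdots U_{N-1}$, where $U_{a}$ is a word over $\{0,a\}$. For $n=1$ take $U_{1}=01$ and $U_{a}=a$ for $a\geq2$.

Assume both statements for $n$. By 1), the symbol $a\neq 0$ occurs $N^{n-1}$ times in $U_{a}$, and this number is odd. Hence the total effect of the block $U_{a}$ on $z_{n+1}$ is $\tau_{a}$. The effect of a whole period is $\tau_{N-1}\circ\cdots\circ\tau_{1}$, which is the cycle $b\mapsto b+1$. This proves 1) for $n+1$.

Now suppose $z_{n+1}=0$ at the beginning of a block $U_{a}$. This block takes $z_{n+1}$ to $a$. The next $N-2$ blocks keep it at $a$ at every step. The block after them is again $U_{a}$, and it takes $z_{n+1}$ back to $0$. During these $N$ blocks $z_{n+1}$ stays in $\{0,a\}$, and the block that follows them is the one after $U_{a}$. Doing this for $a=1,\dots,N-1$ uses exactly $N$ periods, which proves the claim for $n+1$. Every block has length at least $N^{n-1}$ and $N-2\geq1$, so we also obtain 2) for $n+1$.

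For 3), let $\ell\leq n$ and start from a state whose last $\ell$ symbols are binary. By (\ref{xor}),
\[
z_{n}(t)=\sum_{j=0}^{t}\binom{t}{j}z_{n-j}(0)\bmod2\qquad(0\leq t<\ell).
\]
These equations are triangular, so every binary word of length $\ell$ arises from some state. By 1) every orbit visits that state.
\end{proof}

\begin{proposition}
\label{oneend}If $G$ has one end and $N\geq3$ is odd, there is a NUCA of radius $3$ on $\mathcal{A}^{V}$ that is minimal and not sensitive.
\end{proposition}

\begin{proof}
List the cells as $z_{1},z_{2},\dots$ using Theorem \ref{sek}, and update them by the rules of the counter. The first $n$ cells evolve independently of the others, so the map is not sensitive. They run through all their states by Lemma \ref{counter}, so it is minimal.
\end{proof}

\subsection{Graphs with more than one end}

In this subsection $N\geq2$ is arbitrary.

Transitive systems that are not sensitive are known to be very rigid \cite{GW}\cite{AAB}. In our setting they are locally periodic, in the terminology of \cite{GR}, and we give the short argument.

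\begin{lemma}
\label{phase}Let $F$ be transitive and not sensitive. For every window $W$ there are $p_{W}\geq1$ and a continuous map $\theta_{W}:X\rightarrow\mathbb{Z}/p_{W}\mathbb{Z}$ such that $\theta_{W}\circ F=\theta_{W}+1$, and such that $\theta_{W}(x)=\theta_{W}(y)$ if and only if $x$ and $y$ have the same $W$-trace. In particular $F$ is a homeomorphism.
\end{lemma}

\begin{proof}
There is a non-empty open set $U$ whose points all have the same $W$-trace $\omega$. By transitivity some point of $U$ returns to $U$, so $\omega$ is periodic. Let $p_{W}$ be its least period. For $j\in\mathbb{Z}/p_{W}\mathbb{Z}$, let $X_{j}$ be the set of points with $W$-trace $(\omega_{t+j})_{t\geq0}$. These sets are closed and disjoint. Their union contains the dense set $\bigcup_{t}F^{t}(U)$, so it is $X$. Put $\theta_{W}=j$ on $X_{j}$.

If $F(x)=F(y)$, then $\theta_{W}(x)=\theta_{W}(y)$ for every $W$, so $x=y$. The image of $F$ is closed, and it is dense by transitivity. Hence $F$ is a continuous bijection of a compact metric space.
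\end{proof}

The next lemma was proved for $G=\mathbb{Z}$ in \cite{Paturi}.

\begin{lemma}
\label{measure}A bijective NUCA preserves $\mu$.
\end{lemma}

\begin{proof}
Let $F$ be bijective of radius $r$, and define a probability measure by $\nu(E)=\mu(F(E))$. Let $u,u'\in\mathcal{A}^{W}$, and let $s$ be the involution of $X$ that exchanges the patterns $u$ and $u'$ on $W$ and changes nothing else. The homeomorphism $T=FsF^{-1}$ changes only cells within distance $r$ of $W$. For each configuration outside this finite set, $T$ permutes the finitely many ways to complete it, so $T$ preserves $\mu$. Since $T(F[u])=F[u']$, we get $\nu([u])=\nu([u'])$. Thus $\nu=\mu$.
\end{proof}

\begin{lemma}
\label{divides}In the situation of Lemma \ref{phase}, every level set of $\theta_{W}$ has measure $1/p_{W}$, and $N^{|W|}$ divides $p_{W}$.
\end{lemma}

\begin{proof}
The map $F$ permutes the level sets cyclically, and it preserves $\mu$ by Lemma \ref{measure}. A cylinder on $W$ has measure $N^{-|W|}$ and is a union of level sets.
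\end{proof}

\begin{theorem}
\label{ends}If $G$ has more than one end, every transitive NUCA on $\mathcal{A}^{V}$ is sensitive.
\end{theorem}

\begin{proof}
Suppose $F$ has radius $r$ and is transitive but not sensitive. Split $V$ into infinite sets $V_{1},V_{2}$ joined by finitely many edges. The set $W$ of cells whose $r$-ball meets both $V_{1}$ and $V_{2}$ is finite. Since $\theta_{W}$ is continuous, it depends only on the cells of some window $W'$. Fix a cylinder $C$ on $W'$.

We claim that if $x,y\in C$ agree on $V_{i}$, then $F^{t}x$ and $F^{t}y$ agree on $V_{i}$ for all $t$. They agree on $W$ because $\theta_{W}(x)=\theta_{W}(y)$. They agree on $V_{i}\setminus W$ by induction on $t$, because the $r$-ball of such a cell lies in $V_{i}$.

Let $n>|W'|$ and choose windows $W_{i}\subset V_{i}$ with $n$ cells each. By Lemma \ref{divides} we may define $\theta_{i}=\theta_{W_{i}}\bmod N^{n}$. The function $\theta_{1}-\theta_{2}$ is continuous and $F$-invariant, so by transitivity it is a constant $\kappa$.

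Take $x,y\in C$, and let $z\in C$ agree with $x$ on $V_{1}$ and with $y$ on $V_{2}$. The claim gives
\[
\theta_{1}(x)=\theta_{1}(z)=\theta_{2}(z)+\kappa=\theta_{2}(y)+\kappa=\theta_{1}(y).
\]
So $C$ lies in one level set of $\theta_{1}$. By Lemma \ref{divides} that set has measure $N^{-n}$, whereas $\mu(C)=N^{-|W'|}>N^{-n}$. This is a contradiction.
\end{proof}

\section{Minimal automata}

In this section $N\geq3$ is odd, $\mathcal{A}=\mathbb{Z}/N\mathbb{Z}$, and $G$ may have any number of ends.

\subsection{The construction}

\begin{lemma}
\label{paths}The set $V$ can be partitioned into infinite paths with steps at most $3$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of $G$, and call a vertex heavy if it has infinitely many descendants. The root is heavy, and every heavy vertex has a heavy child. At each heavy vertex keep the edge to one heavy child and delete the edges to the other heavy children. Every remaining component is a ray with a finite tree attached at each vertex, so it has one end. Apply Theorem \ref{sek} to each component.
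\end{proof}

\bigskip

On $\mathbb{Z}$ one can simply take the two half-lines. Choose one path of the partition and name its cells, in order,
\[
p_{1},w_{1},c_{1},c_{2},\quad p_{2},w_{2},c_{3},c_{4},\quad p_{3},w_{3},c_{5},c_{6},\quad\dots
\]
The cells $c_{i}$ form the \textbf{clock} and the cells $w_{j}$ form the \textbf{wire}. All other cells of $G$, including the $p_{j}$, are \textbf{passive}. We use the same letter for a cell and for its current symbol.

\bigskip

\noindent\textbf{The clock.} It follows the rules of the counter:
\[
c_{1}\leftarrow c_{1}+1,\qquad c_{i}\leftarrow\tau_{c_{i-1}}(c_{i})\quad(i\geq2).
\]

\noindent\textbf{The wire.} Let $D_{1},D_{2},\ldots\geq2$ be integers, to be chosen in Section 3.3. Put $g_{0}=0$ and $g_{k}=D_{1}+\dots+D_{k}$. For $k\geq1$, the \textbf{block} $B_{k}$ is the list of cells $w_{g_{k}},w_{g_{k}-1},\dots,w_{g_{k-1}+1}$, and its first cell $w_{g_{k}}$ is its \textbf{gate}. A wire cell that is not a gate is updated by
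\[
w_{j}\leftarrow\tau_{w_{j+1}}(w_{j}).
\]
A gate $w_{j}$ has three \textbf{modes}, selected by the two clock cells next to it:
\[
\begin{array}[c]{lll}
\text{source mode} & (c_{2j-1}=1,\ c_{2j}=2): & w_{j}\leftarrow w_{j}+1,\\
\text{counting mode} & (c_{2j-1}=1,\ c_{2j}\neq2): & w_{j}\leftarrow w_{j}+w_{j+1},\\
\text{relay mode} & (c_{2j-1}\neq1): & w_{j}\leftarrow\tau_{w_{j+1}}(w_{j}).
\end{array}
\]
Thus information moves along the wire towards $w_{1}$. In source mode the block $B_{k}$ is a counter of length $D_{k}$ and ignores the rest of the wire.

\bigskip

\noindent\textbf{The passive cells.} They are partitioned into countably many infinite paths with steps at most $12$. Cut each of these paths into finite \textbf{segments} of consecutive cells, in such a way that the sizes of all segments are distinct powers of two greater than one.

Join two segments if they contain cells at distance at most $19$. Every cell of $G$ is within distance $9$ of a passive cell, so the resulting graph of segments is connected. Choose a spanning tree of it, rooted at the segment that contains $p_{1}$. The \textbf{entry} of the root segment is $p_{1}$, and its \textbf{feed} is $w_{1}$. For every other segment choose an entry in it and a feed in its parent, at distance at most $19$ from each other.

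A segment can be ordered cyclically with steps at most $24$, by going out along its odd positions and returning along its even ones. Let $y_{1},\dots,y_{e}$ be this cyclic order, starting at the entry, and let $s$ be the feed. The segment is updated by
\begin{equation}
y_{1}\leftarrow s-y_{e},\qquad y_{i}\leftarrow y_{i-1}\quad(2\leq i\leq e). \label{segment}
\end{equation}

\bigskip

These rules define a NUCA $F$ of radius $24$. Fix finite unions of segments $\emptyset=E_{0}\subset E_{1}\subset E_{2}\subset\cdots$ that exhaust the passive cells, each of which contains the parent of every non-root segment in it.

\subsection{Steering finite subsystems}

For $k,m\geq0$ let $S_{k,m}$ be the finite system formed by the cells
\[
c_{1},\dots,c_{2g_{k}},\qquad w_{1},\dots,w_{g_{k}},\qquad E_{m}.
\]
The only other cell that it reads is $w_{g_{k}+1}$, whose successive values we regard as a freely chosen \textbf{input}. The \textbf{output} of $S_{k,m}$ is the sequence of values of $w_{1}$; for $k=0$ it is the input itself. The system depends only on $D_{1},\dots,D_{k}$.

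The clock cells of $S_{k,m}$ run through a cycle of length $P_{k}=N^{2g_{k}}$, and we call their state the \textbf{phase}. The state of the remaining cells is the \textbf{data}. For a given phase and input symbol, one step permutes the possible data. Indeed each wire cell, and each segment, undergoes a permutation determined by the clock and by the cells upstream of it.

\begin{definition}
The system $S_{k,m}$ is \textbf{steerable} if there is $L$ such that, for every $t\geq L$ and every initial phase, any data can be taken to any other data by a binary input of length $t$.

A \textbf{switch} for $S_{k,0}$ consists of a state and two binary inputs $v,v'$ of the same length with the following property. Started from this state, they lead to the same final state, and their outputs agree except at one step, where $v$ gives $0$ and $v'$ gives $1$.
\end{definition}

To prove steerability it is enough to treat one initial phase and one length $t$. We can then add zeros before and after the input, because they only permute the data.

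The system $S_{0,0}$ has no cells. It is steerable, and $v=0$, $v'=1$ is a switch.

We first show that a single switch controls any number of passive cells. For $m\geq1$ the contents $y\in\mathcal{A}^{E_{m}}$ evolve by
\begin{equation}
y(t+1)=My(t)+w_{1}(t)\,b, \label{linear}
\end{equation}
where $M$ is a matrix over $\mathbb{Z}/N\mathbb{Z}$ and $b$ is the basis vector of the cell $p_{1}$. The next lemma is the usual controllability condition for a linear system.

\begin{lemma}
\label{span}There is a power of two $Q$ such that $M^{Q}=I$ and the vectors $b,Mb,\dots,M^{Q-1}b$ generate $\mathcal{A}^{E_{m}}$.
\end{lemma}

\begin{proof}
The matrix $M$ is block triangular, and a segment of size $e$ contributes the factor $\xi^{e}+1$ to its characteristic polynomial. The sizes are distinct powers of two. So this polynomial divides $\xi^{Q}-1$ when $Q$ is a large power of two, and $M^{Q}=I$ by the Cayley--Hamilton theorem.

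It is enough to prove generation modulo each prime $q$ dividing $N$. Since $q$ is odd, the polynomials $\xi^{e}+1$ are pairwise coprime over $\mathbb{F}_{q}$. Consider the vector of rational functions $Y=(\xi I-M)^{-1}b$. By (\ref{segment}), its coordinate at the $i$th cell of a segment of size $e$ equals $\xi^{e-i}/(\xi^{e}+1)$ times its coordinate at the feed. For the root segment the latter factor is $1$. Hence each coordinate in a segment has the form
\[
\frac{\xi^{a}}{\prod(\xi^{e'}+1)},
\]
where $e'$ runs over the sizes of that segment and its ancestors.

Suppose $h(M)b=0$ for a non-zero polynomial $h$. Then $h(\xi)Y=(\xi I-M)^{-1}(h(\xi)I-h(M))b$ is a vector of polynomials. So $h$ is divisible by $\xi^{e}+1$ for every segment of $E_{m}$, and $\deg h\geq|E_{m}|$. Therefore the vectors $M^{j}b$ with $j<|E_{m}|$ are linearly independent over $\mathbb{F}_{q}$, and they form a basis.
\end{proof}

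\begin{proposition}
\label{passive}If $S_{k,0}$ is steerable and has a switch, then $S_{k,m}$ is steerable for every $m$.
\end{proposition}

\begin{proof}
Let $L$ be a steering bound for $S_{k,0}$, and let $v,v'$ be the words of the switch. Denote their length by $\lambda$, and suppose their outputs differ at step $\delta$, where $0\leq\delta<\lambda$. Fix an initial phase and take $Q$ from Lemma \ref{span}.

Since $P_{k}$ is odd, it is coprime to $Q$. So we can choose times $t_{1}<\dots<t_{n}$, with $n=(N-1)Q$, such that:

$\cdot$ at each $t_{i}$ the clock is in the initial phase of the switch;

$\cdot$ each residue modulo $Q$ occurs $N-1$ times among the $t_{i}$;

$\cdot$ $t_{1}\geq L$ and $t_{i+1}-t_{i}\geq L+\lambda$.

Put $T=t_{n}+\lambda+L$, and let initial and target data of $S_{k,m}$ be given. We build an input of length $T$. It steers $S_{k,0}$ to the initial state of the switch at each time $t_{i}$, and there it continues with $v$. After the last copy of $v$ it steers the wire cells to their target.

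Replacing $v$ by $v'$ at time $t_{i}$ does not affect the state of $S_{k,0}$ from time $t_{i}+\lambda$ on, and it raises one output symbol from $0$ to $1$. By (\ref{linear}), it adds $M^{T-1-t_{i}-\delta}b$ to $y(T)$. These replacements can be made independently. So we can add to $y(T)$ any combination $\sum_{j<Q}a_{j}M^{j}b$ with $0\leq a_{j}\leq N-1$. By Lemma \ref{span} one of these choices brings the passive cells to their target.
\end{proof}

\bigskip

We now pass from $k-1$ to $k$. Let
\[
R_{k}=N^{2D_{k}-3}.
\]

\begin{lemma}
\label{runs}For each of the three modes there is a phase of $S_{k,0}$ starting from which the gate of $B_{k}$ stays in that mode for $R_{k}$ consecutive steps.
\end{lemma}

\begin{proof}
Let $j=g_{k}$. By Lemma \ref{counter}, the cell $c_{2j-1}$ has a run of symbols $2$ and a run of symbols $1$, each of length $N^{2j-3}\geq R_{k}$. The first run gives relay mode. During the second, $c_{2j}$ is updated by $\tau_{1}$, which fixes $2$ and preserves its complement. Every state of the clock cells is a phase, so the run can begin with $c_{2j}=2$ or with $c_{2j}=0$. This gives the other two modes.
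\end{proof}

\begin{lemma}
\label{block}Let $D=D_{k}$.

1) Suppose the gate of $B_{k}$ is in counting mode for $t\geq2N^{D}$ steps. Then any state of $B_{k}$ can be taken to any other by a binary input of length $t$.

2) Suppose the gate is in relay mode for $D+\ell$ steps and $B_{k}$ starts in the zero state. For every binary word $u$ of length $\ell$, some binary input of length $D+\ell$ makes the last cell of $B_{k}$ spell $0^{D}u$ and returns $B_{k}$ to the zero state.
\end{lemma}

\begin{proof}
1) The input $1$ advances $B_{k}$ as a counter, and the input $0$ fixes the zero state. Count until the zero state is reached, wait there as long as needed, and then count up to the target.

2) Call the cells of the block $z_{1},\dots,z_{D}$, starting at the gate, and call the input $z_{0}$. Define $z_{D}(t)$ for $t\in\mathbb{Z}$ by placing $u$ on the interval $[D,D+\ell)$ and zeros elsewhere. For $i=D,\dots,1$ define
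\[
z_{i-1}(t)=z_{i}(t+1)+z_{i}(t)\bmod2.
\]
By (\ref{xor}) these sequences obey the rules of relay mode. The sequence $z_{i}$ vanishes outside $[i,D+\ell)$, so the block is in the zero state at times $0$ and $D+\ell$.
\end{proof}

\begin{proposition}
\label{step}Suppose $S_{k-1,0}$ is steerable and has a switch. If $D_{k}$ is large enough, then $S_{k,0}$ is steerable and has a switch.
\end{proposition}

\begin{proof}
Let $L$ be a steering bound for $S_{k-1,0}$, and let $v,v'$ be the words of its switch, of length $\lambda$. Take $D=D_{k}$ so large that
\[
R_{k}\geq2N^{D}\qquad\text{and}\qquad R_{k}\geq D+L+P_{k-1}+\lambda.
\]
The last cell of $B_{k}$ is the input of $S_{k-1,0}$, and $B_{k}$ does not read the data of $S_{k-1,0}$.

\textit{Steerability.} Using Lemma \ref{runs}, fix an initial phase and five consecutive time intervals:

(i) $R_{k}$ steps in counting mode;

(ii) a wait, with input $0$, until a run of $R_{k}$ steps in relay mode begins;

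(iii) $D+L$ steps in relay mode;

(iv) a wait, with input $0$, until a run of $R_{k}$ steps in counting mode begins;

(v) $R_{k}$ steps in counting mode.

Let initial and target data be given. Interval (ii) permutes the states of $B_{k}$. So by Lemma \ref{block} we can choose the input in (i) so that $B_{k}$ is in the zero state when (iii) begins. In (iii) we let the block spell $0^{D}u$ and return to zero, where $u$ is a binary word of length $L$ still to be chosen. In (v) we take $B_{k}$ to its target.

The evolution of $B_{k}$ in (iv) and (v) does not depend on $u$, so these intervals apply a fixed permutation to the data of $S_{k-1,0}$. By the choice of $L$, a suitable $u$ produces any prescribed data of $S_{k-1,0}$ at the end of (iii). Hence it can produce the target at the end of (v).

\textit{The switch.} Start at the beginning of a run of $R_{k}$ steps in relay mode, with all data equal to zero. Choose $\ell$ with $L\leq\ell<L+P_{k-1}$ such that after $D+\ell$ steps $S_{k-1,0}$ is in the initial phase of its switch. Choose a binary word $u$ of length $\ell$ such that $0^{D}u$ takes $S_{k-1,0}$ to the initial state of its switch. By Lemma \ref{block} there are two binary inputs of the same length that make $B_{k}$ spell $0^{D}uv$ and $0^{D}uv'$ respectively, and return it to zero. They form a switch for $S_{k,0}$.
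\end{proof}

\subsection{Density of all orbits}

A \textbf{tour} of $S_{k,m}$ is a binary input that takes the system through all of its states, whatever the initial state. Here a state includes the phase.

\begin{lemma}
\label{tour}If $S_{k,m}$ is steerable, then it has a tour.
\end{lemma}

\begin{proof}
The phase runs through a cycle and all large lengths are allowed in steering, so every state can be reached from every other by a binary input. List the possible initial states. For each one in turn, follow the word built so far from that state, and append a word that goes on to visit all states.
\end{proof}

\begin{theorem}
\label{minimal}Let $G$ be an infinite, connected, locally finite graph, and let $N\geq3$ be odd. There is a minimal NUCA of radius $24$ with $N$ states on $G$.
\end{theorem}

\begin{proof}
We choose the integers $D_{k}$ inductively. Suppose $D_{1},\dots,D_{k-1}$ have been chosen and $S_{k-1,0}$ is steerable and has a switch; this holds for $k=1$. By Proposition \ref{passive} and Lemma \ref{tour}, the system $S_{k-1,k}$ has a tour $u_{k}$. Choose $D_{k}$ large enough for Proposition \ref{step}, and such that
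\[
D_{k}\geq|u_{k}|\qquad\text{and}\qquad R_{k}\geq2N^{D_{k}}.
\]
This completes the definition of $F$.

Let $x\in X$ be any configuration and $W$ any window. Choose $k$ such that all cells of $W$ belong to $S_{k-1,k}$. By Lemma \ref{runs}, at some time along the orbit of $x$ the gate of $B_{k}$ begins $R_{k}$ consecutive steps in source mode. During these steps $B_{k}$ is a counter of length $D_{k}$, whatever happens in the rest of the configuration, and it completes at least two cycles. By part 3) of Lemma \ref{counter}, its last cell spells $u_{k}$ during that time.

That cell is the input of $S_{k-1,k}$, which therefore passes through all of its states. In particular every pattern on $W$ appears in the forward orbit of $x$. Hence this orbit is dense.
\end{proof}

\bigskip

The counters need $N$ to be odd, and we make no claim that $F$ is injective.

\bigskip

Q: Is there a minimal NUCA on $\mathbb{Z}$ with two states?

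Q: Is there a bijective minimal NUCA on $\mathbb{Z}$?

\bigskip

We finish by putting together Proposition \ref{oneend}, Theorem \ref{ends} and Theorem \ref{minimal}.

\begin{corollary}
Let $\Gamma$ be an infinite finitely generated group, and let $\mathcal{A}$ have an odd number $N\geq3$ of symbols.

$\cdot$ There is a minimal NUCA on $\mathcal{A}^{\Gamma}$.

$\cdot$ There is a transitive NUCA on $\mathcal{A}^{\Gamma}$ that is not sensitive if and only if $\Gamma$ has one end.

In particular there is a minimal NUCA on $\{0,1,2\}^{\mathbb{Z}}$. Over every finite alphabet with at least two symbols, every transitive NUCA on $\mathbb{Z}$ is sensitive.
\end{corollary}

\end{document}
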